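\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\head}[1]{\medskip\noindent\textsf{\textbf{#1}}}

\title{Linkages whose realizations are all real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the realizations of a Laman graph with prescribed generic edge lengths. For every plane Laman graph whose faces have at most four sides, we show that the complex realizations can all be real at once, and we count them by pairs of spanning trees. We prove a similar result on the sphere, where the count is a power of two times a beta invariant. It follows that a minimally rigid graph on $n$ vertices can have $\Omega(2.607^n)$ real realizations in the plane, and $\Omega(3.06^n)$ on the sphere and in space. The previous bounds had bases $2.378$, $2.519$, and $2.655$, respectively.
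\end{abstract}

\section{Introduction}

A \emph{Laman graph} is a simple graph with $n\geq 3$ vertices and $2n-3$ edges, in which any $k\geq 2$ vertices span at most $2k-3$ edges. These are the minimally rigid graphs in the plane. If we prescribe generic edge lengths for such a graph $G$, it has finitely many realizations up to congruence. The number $c(G)$ of complex realizations does not depend on the lengths. The number of real realizations does, and we write $r(G)$ for its maximum. Borcea and Streinu \cite{BS} asked how large $r(G)$ can be.

The number $c(G)$ can be computed by a combinatorial recursion \cite{CGG}. Real solutions are much harder to control. The best lower bounds for Borcea and Streinu's problem have come from numerical searches for good lengths on a small graph, followed by gluing copies of that graph \cite{EM,BELT}.

Our main result computes $r(G)$ exactly for a large family. Call a plane Laman graph \emph{quadrangulated} if each face has three or four sides; exactly two faces are then triangles. For a multigraph $K$, let $t(K)$ be the number of ordered pairs of spanning trees of $K$ that partition its edge set.

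\begin{theorem}\label{thm:plane}
Let $G$ be a quadrangulated Laman graph, $H$ its dual graph, and $a$ a vertex of $H$ of degree $3$. Then
\[
r(G)=c(G)=t(H-a).
\]
\end{theorem}

Write $r^\circ(G)$ and $c^\circ(G)$ for the corresponding numbers on the sphere $S^2$. Let $B$ be a connected plane multigraph with a root edge $st$. Its \emph{angle graph} has the vertices and faces of $B$ as its vertices, and has one edge for each corner of $B$. Let $G(B)$ be the angle graph together with the edge $st$.

\begin{theorem}\label{thm:sphere}
Let $B$ be a loopless $2$-connected plane multigraph with $n-2\geq 2$ edges. Then $G(B)$ is a Laman graph on $n$ vertices, and
\[
r^\circ(G(B))=c^\circ(G(B))=2^{n-3}\beta(B),
\]
where $\beta$ is Crapo's beta invariant.
\end{theorem}

Let $R_2(n)$, $R^\circ(n)$, and $R_3(n)$ be the largest number of real realizations, for generic lengths, of a minimally rigid graph on $n$ vertices in $\R^2$, $S^2$, and $\R^3$.

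\begin{theorem}\label{thm:bounds}
We have
\[
R_2(n)=\Omega\big((64+40\sqrt2)^{n/5}\big)=\Omega(2.607^n),\qquad R^\circ(n)=\Omega(3.06^n),\qquad R_3(n)=\Omega(3.06^n).
\]
\end{theorem}

To our knowledge, the best previous bounds were $\Omega(2.378^n)$, $\Omega(2.519^n)$, and $\Omega(2.655^n)$, due to Bartzos, Emiris, Legersk\'y, and Tsigaridas \cite{BELT}. We do not determine the growth rates of these three functions. That part of Borcea and Streinu's problem remains open.

The first step in the proof of Theorem \ref{thm:plane} resembles an idea that Ardila and Escobar \cite{AE} used to compute the volume of the harmonic polytope. They count the solutions of a system of linear and bilinear equations by letting the linear equations define two set partitions of the coordinates. The bilinear equations are then governed by the bipartite graph that records how the blocks meet. The realizations of a Laman graph form a system of the same kind. Over a valued field, each solution gives two set partitions whose bipartite graph is a tree, and this leads to the bound $c(G)\leq t(H-a)$.

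We then produce this many real solutions. A rhombus moves along three real branches, one for each way of pairing its sides. If the edge lengths are almost equal, at well separated scales, then the faces can be resolved one at a time, and each resolution is a three-term recurrence satisfied by $t(H-a)$. On the sphere, the upper bound is a mixed volume of sums of simplices, and the recurrence is deletion--contraction.

\section{Motivation: real and complex realizations}

This section fixes our conventions and reviews earlier work. Only the conventions are needed later.

\head{Conventions.}
Congruences include reflections, so a triangle has one realization; many authors count mirror images separately and obtain twice our numbers. Lengths are \emph{generic} if their squares are algebraically independent over $\Q$. On the sphere we prescribe the inner products along the edges instead, and work modulo $O(3)$. Clearly $r(G)\leq c(G)$ and $r^\circ(G)\leq c^\circ(G)$.

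A real realization is \emph{regular} if the map to the prescribed quantities has surjective differential there. Suppose that $N$ pairwise non-congruent regular realizations have the same edge lengths. By the implicit function theorem, all nearby lengths have at least $N$ non-congruent realizations, and some of those lengths are generic. So for lower bounds we may use special lengths, provided that our realizations are regular.

\head{The largest number of realizations.}
Borcea and Streinu \cite{BS} proved that $R_2(n)=\Omega(12^{n/3})$ by gluing triangular prisms. Emiris and Moroz \cite{EM} found a graph on seven vertices with $28$ real realizations, which gives $\Omega(28^{n/4})$. The bounds of \cite{BELT} use graphs with at most ten vertices. For complex realizations in the plane, Grasegger \cite{Gr} obtained $\Omega(2.599^n)$ by computer, and Bartzos, Emiris, and Tzamos \cite{BET} proved the upper bound $O(3.465^n)$.

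\head{When are all realizations real?}
Jackson and Owen \cite{JO} proved that $r(G)=c(G)$ for a family of quadratically solvable graphs, and for graphs whose rigidity matroid is connected. They also found a Laman graph with $r(G)<c(G)=45$, so some hypothesis is needed in Theorem \ref{thm:plane}. Bartzos, Emiris, and Schicho \cite{BES} bounded $c^\circ(G)$ by a count of orientations, and their computations suggested that the bound is attained for planar graphs. Theorem \ref{thm:sphere} proves this for quadrangulations with one added diagonal, and shows that the bound is attained over $\R$.

\section{Quadrangulated Laman graphs}

A plane Laman graph has $n-1$ faces, whose lengths add up to $4n-6$. If no face has more than four sides, exactly two are triangles. The converse also holds.

\begin{lemma}\label{lem:laman}
Let $G$ be a simple connected plane graph with two faces of length $3$ and all other faces of length $4$. Then $G$ is a Laman graph.
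\end{lemma}

\begin{proof}
Euler's formula gives $2n-3$ edges. Consider a connected subgraph with $k\geq3$ vertices, $e$ edges, and $f$ faces. Each of its faces has length at least $3$, and each face of odd length contains a triangular face of $G$. Therefore $2e\geq 4f-2=4(e-k+2)-2$, and $e\leq 2k-3$.
\end{proof}

Our induction will leave the class of planar graphs, so we need a larger class containing the duals of quadrangulated Laman graphs.

\begin{definition}
A multigraph $H$ is \emph{almost quartic} if it has two vertices $a,b$ of degree $3$ and all other vertices have degree $4$. Loops are allowed. A \emph{transition} at a vertex of degree $4$ is a partition of its four half-edges into two pairs. A \emph{transition system} $\tau$ chooses a transition at every such vertex. It decomposes the edges of $H$ into three open trails and some number $z(\tau)$ of closed trails. Define
\[
\theta(H)=\sum_\tau(-2)^{z(\tau)},
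\]
summing over the transition systems in which all three open trails join $a$ to $b$.
\end{definition}

Let $v$ be a vertex of degree $4$ with no loop. To \emph{split} $v$ along a transition, we delete $v$ and fuse each pair of edges into one edge. This produces three almost quartic graphs $H_1,H_2,H_3$, and
\begin{equation}\label{eq:rec}
\theta(H)=\theta(H_1)+\theta(H_2)+\theta(H_3).
\end{equation}

\begin{lemma}\label{lem:loop}
If $H$ has a loop, then $\theta(H)=0$.
\end{lemma}

\begin{proof}
A loop at $a$ or $b$ makes the sum empty. Suppose there is a loop at a vertex $v$ of degree $4$, and fix all the other transitions. One transition at $v$ produces one more closed trail than the other two, and all three join the same ends. Their contributions are proportional to $-2,1,1$.
\end{proof}

The next identity is a form of Panzer and Yeats's interpretation of the Martin invariant of the $4$-regular graph $H+ab$ \cite{PY}. We include a proof.

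\begin{proposition}\label{prop:trees}
Every almost quartic graph satisfies $\theta(H)=t(H-a)$.
\end{proposition}

\begin{proof}
We use induction on the number $m$ of vertices of degree $4$. If $H$ has a loop, then both sides vanish: either $H-a$ has a loop, or it has $m+1$ vertices and $2m+1$ edges. So assume there is no loop. If $m=0$, then $H$ consists of three parallel edges and both sides equal $1$.

Let $m\geq1$. If $a$ is adjacent only to $b$, then $m\geq 2$ and $H-a$ is disconnected. Splitting any vertex of degree $4$ gives three graphs with $H_i-a$ disconnected, so both sides vanish by \eqref{eq:rec} and induction.

Otherwise, let $v$ be a neighbor of $a$ of degree $4$, joined to it by $j$ edges. It suffices to show that $t(H-a)=\sum_i t(H_i-a)$. Any $H_i$ with a loop at $a$ contributes $0$ to this sum.

\smallskip
(i) $j=1$: The vertex $v$ has degree $3$ in $H-a$. In a partition into two spanning trees, one tree uses one edge at $v$ and the other uses two. Delete the single edge and fuse the other two. This is a bijection onto the partitions of the three graphs $H_i-a$.

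\smallskip
(ii) $j=2$: The vertex $v$ is a leaf of both trees, so $t(H-a)=2\,t(H-a-v)$. One of the $H_i$ has a loop at $a$, and the other two satisfy $H_i-a=H-a-v$.

\smallskip
(iii) $j=3$: The vertex $v$ has degree $1$ in $H-a$, so $t(H-a)=0$. Each $H_i$ has a loop at $a$.
\end{proof}

\section{The number of realizations in the plane}

\subsection{Bilinear systems and bipartite graphs}\label{sec:upper}

Let $G=(V,E)$ be a Laman graph. Orient its edges and fix an edge $e_0$. Over a field $\Bbbk$, let $L\subset\Bbbk^E$ be the space of vectors whose signed sum around every cycle is zero. In the coordinates $p_1+ip_2$ and $p_1-ip_2$, a complex realization modulo translations is a pair $(x,y)\in L\times L$, and the squared length of $e$ is $x_ey_e$. Rotations act by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$, and a reflection swaps $x$ and $y$. Realizations with generic lengths are not collinear. Hence the system
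\begin{equation}\label{eq:system}
x,y\in L,\qquad x_{e_0}=1,\qquad x_ey_e=\lambda_e\ \text{ for } e\in E
\end{equation}
has exactly $2c(G)$ solutions whenever $\Bbbk$ is algebraically closed of characteristic zero and the $\lambda_e$ are algebraically independent over $\Q$.

The graph $\Gamma$ in the following proof is the bipartite graph of two set partitions used in \cite{AE}. Pairs of partitions for which it is a tree also appear in the tropical formulas of \cite{AEP,Cl}.

\begin{proposition}\label{prop:upper}
The number $2c(G)$ is at most the number of ordered pairs $(T,T')$ of spanning trees of $G$ with $T\cup T'=E$ and $T\cap T'=\{e_0\}$.
\end{proposition}

\begin{proof}
Let $\Bbbk$ be the algebraically closed field of Hahn series in a variable $\xi$, with complex coefficients and real exponents. Take $\lambda_e=\xi^{\omega_e}$, where the $\omega_e$ are linearly independent over $\Q$. These $\lambda_e$ are algebraically independent. We assign a pair of trees to each solution of \eqref{eq:system}, and show that the assignment is injective.

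\head{The pair of trees.}
For a solution $(x,y)$, let $w_e=\val(x_e)$ and $w'_e=\val(y_e)$, so that $w+w'=\omega$. Let $\I$ and $\J$ be the partitions of $E$ into the level sets of $w$ and $w'$. On every cycle of $G$ the minimum of $w$ is attained at least twice. Therefore edges taken from distinct blocks of $\I$ form a forest, and $|\I|\leq n-1$. The same holds for $\J$.

Let $\Gamma$ be the bipartite multigraph with vertex set $\I\sqcup\J$, in which each $e\in E$ joins the two blocks containing it. A cycle in $\Gamma$ would give a vanishing alternating sum of the $\omega_e$. So $\Gamma$ is a forest with $2n-3$ edges and at most $2n-2$ vertices. It must be a tree, with $|\I|=|\J|=n-1$.

Direct the edges of $\Gamma$ other than $e_0$ away from $e_0$. Let $T$ consist of $e_0$ and the edges pointing into $\I$, and let $T'$ consist of $e_0$ and the edges pointing into $\J$. The set $T$ contains one edge from each block of $\I$, so it is a spanning tree of $G$. Similarly, $T'$ is a spanning tree.

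For $f\neq e_0$, let $\pi(f)$ be the edge preceding $f$ on the path from $e_0$ in $\Gamma$. If $f\notin T$, let $P(f)$ be the path in $T$ between the ends of $f$. Then $x_f=\sum_{e\in P(f)}\pm x_e$, and the terms have distinct valuations. Since $\pi(f)$ is the only edge of $T$ in the $\I$-block of $f$, we obtain
\begin{equation}\label{eq:min}
w_f=\min_{e\in P(f)}w_e,\quad\text{and the minimum is attained only at }\pi(f).
\end{equation}
The same statement holds for $f\notin T'$, with $w'$ and paths in $T'$.

\head{The trees determine the valuations.}
Let $(\tilde x,\tilde y)$ be a second solution with the same trees, and mark its data with tildes. Put $d=w-\tilde w=\tilde w'-w'$, so $d_{e_0}=0$. Suppose that $\max d>0$. Choose an edge $f$ attaining the maximum, as close to $e_0$ in $\Gamma$ as possible.

If $f\notin T$, let $g=\tilde\pi(f)$. By \eqref{eq:min} we have $w_f\leq w_g$ and $\tilde w_f=\tilde w_g$, so $d_g\geq d_f$. Equality must hold, so $w_g=w_f$ and $g=\pi(f)$. If $f\notin T'$, let $g=\pi(f)$. Then $w'_f=w'_g$ and $\tilde w'_f\leq\tilde w'_g$, so again $d_g\geq d_f$. In both cases $\pi(f)$ attains the maximum, contradicting the choice of $f$. Hence $d\leq0$, and by symmetry $d=0$.

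\head{The valuations determine the solution.}
Let $\rho_e=\tilde x_e/x_e=y_e/\tilde y_e$. Each $\rho_e$ has valuation $0$, and $\rho_{e_0}=1$. If the two solutions differ, then $\mu=\min_e\val(\rho_e-1)$ is finite. Choose $f$ attaining it, as close to $e_0$ as possible. If $f\notin T$, then
\[
x_f(\rho_f-1)=\sum_{e\in P(f)}\pm x_e(\rho_e-1).
\]
The left side has valuation $w_f+\mu$. Every term on the right has larger valuation: for $e=\pi(f)$ by the choice of $f$, and for the other edges by \eqref{eq:min}. This is impossible. If $f\notin T'$, the same argument applies to $y$, because $\val(\rho_e^{-1}-1)=\val(\rho_e-1)$.
\end{proof}

\subsection{Splitting a rhombus}

A \emph{flow} on a multigraph $H$ assigns a vector $F_h\in\R^2$ to each half-edge $h$. We require that the two halves of an edge carry opposite vectors, and that the vectors at each vertex add up to zero. Each edge $e$ then has a length $|F_e|$ and, if this is nonzero, an unoriented direction. Two flows are \emph{congruent} if they differ by an element of $O(2)$.

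A flow $F$ is \emph{regular} if for every $q\in\R^{E(H)}$ there is a flow $\dot F$ with $\langle F_e,\dot F_e\rangle=q_e$ for all $e$. If $H$ is the dual of a connected plane graph $G$, then the flows on $H$ are the realizations of $G$ modulo translations, since the faces span the cycle space of $G$. This identification preserves lengths, congruence, and regularity.

\begin{definition}
A flow on $H$ is \emph{good} if $H$ is connected, the flow is regular, and the vectors on any two distinct edges are neither parallel nor perpendicular.
\end{definition}

Four unit vectors in the plane that add up to zero cancel in pairs. This is the classical decomposition of the configuration space of a rhombus into three circles; see for example \cite{KM}. The next lemma deforms these branches.

\begin{lemma}\label{lem:lift}
Let $H'$ be obtained from $H$ by splitting a loopless vertex $v$ of degree $4$, and let $g$ be an edge of $H$ at $v$. Suppose that $H'$ has a good flow in which the two fused edges have length $1$, and let $F$ be the flow it induces on $H$. For all small $\delta>0$ there is a good flow $F^\delta$ on $H$ in which $g$ has length $1+\delta$ and every other edge has the same length as in $F$. Moreover, $F^\delta\to F$ as $\delta\to0$.
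\end{lemma}

\begin{proof}
Label the half-edges at $v$, and their edges, by $1,2,3,4$, so that $g$ is edge $1$ and the transition is $\{1,2\},\{3,4\}$. Then
\[
F_1=-F_2=P,\qquad F_3=-F_4=Q,
\]
where the unit vectors $P$ and $Q$ are neither parallel nor perpendicular. The graph $H$ is connected because $H'$ is.

First we show that $F$ is regular. A path in $H'$ between the midpoints of the two fused edges gives a cycle of $H$ through $v$. Thus $H$ has a scalar flow $\varphi$ with $\varphi_1+\varphi_2=1=-(\varphi_3+\varphi_4)$. For $D\in\R^2$, the flow $\dot F=\varphi D$ satisfies
\[
\langle F_1,\dot F_1\rangle-\langle F_2,\dot F_2\rangle=\langle P,D\rangle,\qquad
\langle F_3,\dot F_3\rangle-\langle F_4,\dot F_4\rangle=-\langle Q,D\rangle.
\]
Given a target $q$, choose $D$ so that these numbers equal $q_1-q_2$ and $q_3-q_4$. After subtracting the effect of $\varphi D$, we may assume that $q_1=q_2$ and $q_3=q_4$. Now $q$ is a function on the edges of $H'$, and it is attained because the flow on $H'$ is regular.

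The implicit function theorem provides regular flows $F^\delta\to F$ with the required lengths. For small $\delta$, continuity shows that no two edges are perpendicular, and that no two are parallel except possibly $\{1,2\}$ and $\{3,4\}$. To exclude these, let
\[
D^\delta=F^\delta_1+F^\delta_2=-(F^\delta_3+F^\delta_4).
\]
This vector is nonzero because $|F_1^\delta|\neq|F_2^\delta|$. The unit vectors $F_3^\delta$ and $F_4^\delta$ are nearly opposite, so they could only be parallel if $D^\delta=0$. Finally, $D^\delta$ is perpendicular to $F_3^\delta-F_4^\delta$. If $F_1^\delta$ and $F_2^\delta$ were parallel, then $F_1^\delta$ would be perpendicular to $F_3^\delta-F_4^\delta$ as well. This fails for small $\delta$, since $\langle P,2Q\rangle\neq0$.
\end{proof}

We now apply the lemma at every vertex, using separated scales in the spirit of Viro's method \cite{St}. The main point is that one length function serves all branches of the recursion.

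\begin{proposition}\label{prop:lower}
Every connected almost quartic graph $H$ has at least $\theta(H)$ pairwise non-congruent good flows with the same edge lengths.
\end{proposition}

\begin{proof}
List the vertices of degree $4$ as $v_1,\ldots,v_m$, in weakly decreasing order of distance from $\{a,b\}$. Let $g_j$ be an edge from $v_j$ to a vertex that is closer to $\{a,b\}$. A graph has \emph{level} $k$ if it is obtained from $H$ by splitting $v_1,\ldots,v_k$ in order, where each vertex has no loop when it is split. For $j>k$, the edge $g_j$ does not meet $v_1,\ldots,v_k$, so it is an edge of every graph of level $k$.

We prove the following claim by descending induction on $k$. The case $k=0$ is the proposition.

\begin{quote}
There exist $\delta_{k+1},\ldots,\delta_m>0$ such that every graph $K$ of level $k$ has at least $\theta(K)$ non-congruent good flows in which $g_j$ has length $1+\delta_j$ for $j>k$, and all other edges have length $1$.
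\end{quote}

A graph of level $m$ either has a loop, in which case $\theta=0$, or consists of three parallel edges. In the second case $\theta=1$, and an equilateral triangle gives a good flow.

Assume the claim for $k$, and let $K$ have level $k-1$. If $K$ has a loop at $v_k$, there is nothing to prove by Lemma \ref{lem:loop}. Otherwise its three splittings $K_1,K_2,K_3$ have level $k$. Their fused edges are not among the $g_j$ with $j>k$, so they have length $1$. By \eqref{eq:rec}, the good flows on the $K_i$ induce at least $\theta(K)$ flows on $K$.

These induced flows are pairwise non-congruent. For two flows from the same $K_i$ this holds by induction. Two flows from different $K_i$ have different pairs of parallel edges at $v_k$. Apply Lemma \ref{lem:lift} to each of them, with $g=g_k$. Since $O(2)$ is compact, the deformed flows remain non-congruent for small $\delta$. There are finitely many graphs and flows involved, so one value $\delta_k$ works for all of them.
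\end{proof}

\subsection{An illustrative example}

Let $G$ be the triangular prism. Its dual $H$ has a triangle $u,v,w$ of vertices of degree $4$, each adjacent to both $a$ and $b$. Each of the three splittings of $u$ has no loop. In each of them, one of the three splittings of $v$ creates a loop and two do not. In each of the six surviving graphs, two splittings of $w$ give three parallel edges. Thus
\[
\theta(H)=3\cdot2\cdot2=12.
\]
This agrees with Proposition \ref{prop:trees}: the graph $H-a$ is $K_4$, which has $12$ Hamiltonian paths, each with a Hamiltonian path as its complement. We obtain the well-known $24$ real realizations of the prism, counting mirror images, with all nine edges of almost the same length.

For a second example, join a triangle $123$ to a $4$-cycle $4567$ by the edges $14,15,26,37$. If $a$ is the face $123$, then $H-a$ is the wheel with four spokes, and $t(H-a)=28$. This recovers the count of Emiris and Moroz \cite{EM} without a numerical search.

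\subsection{The count}

We can now combine the two bounds.

\medskip
\noindent\textbf{Theorem \ref{thm:plane}.}
\emph{If $G$ is a quadrangulated Laman graph with dual $H$, then $r(G)=c(G)=t(H-a)$.}

\begin{proof}
The graph $H$ is connected and almost quartic, so Propositions \ref{prop:trees} and \ref{prop:lower} give $r(G)\geq t(H-a)$.

For the other direction, choose $e_0$ on the triangular face $a$. The spanning trees of $H$ are the complements of the spanning trees of $G$. Thus the pairs in Proposition \ref{prop:upper} correspond to the ordered partitions of $E-e_0$ into two spanning trees of $H$. The vertex $a$ has degree $2$ in $H-e_0$, so it is a leaf of both trees, and there are $2\,t(H-a)$ such partitions. Therefore
\[
t(H-a)\leq r(G)\leq c(G)\leq t(H-a).\qedhere
\]
\end{proof}

\section{The number of realizations on the sphere}

We use the following properties of the beta invariant of a connected multigraph \cite{Cr}. It equals $1$ for a single non-loop edge and $0$ for a single loop. For a graph with at least two edges, it is positive if the graph is loopless and $2$-connected, and zero otherwise. If $e$ is neither a loop nor a bridge, then
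\[
\beta(B)=\beta(B/e)+\beta(B-e).
\]

Let $B$ be as in Theorem \ref{thm:sphere}, with root edge $e_0=st$. Its angle graph is a simple quadrangulation on $n$ vertices, with one face for each edge of $B$. Every simple quadrangulation on at least four vertices arises in this way. The edge $st$ cuts one face into two triangles, so $G(B)$ is a Laman graph by Lemma \ref{lem:laman}.

A \emph{$2$-orientation} is an orientation of the angle graph in which $s$ and $t$ have outdegree $0$ and every other vertex has outdegree $2$. The $2$-orientations are in bijection with the acyclic orientations of $B$ having $s$ as their only source and $t$ as their only sink \cite{FMR}. The number of these is $\beta(B)$ \cite{GZ}.

The following upper bound is the one in \cite{BES}.

\begin{lemma}\label{lem:bezout}
We have $c^\circ(G(B))\leq2^{n-3}\beta(B)$.
\end{lemma}

\begin{proof}
Fix $p_s$ and $p_t$. Each congruence class then gives two solutions, exchanged by the reflection that fixes these two vectors. The other $n-2$ vectors satisfy one quadratic equation each, together with a bilinear or linear equation for each edge of the angle graph. By the multihomogeneous B\'ezout theorem, the number of isolated solutions is at most the coefficient of $\prod_{v\neq s,t}h_v^3$ in
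\[
\prod_{v\neq s,t}2h_v\ \prod_{uv\neq st}(h_u+h_v),\qquad\text{where }h_s=h_t=0.
\]
This coefficient is $2^{n-2}$ times the number of $2$-orientations.
\end{proof}

Call a real realization $p$ on $S^2$ \emph{good} if it is regular and $p_u\neq\pm p_v$ for all distinct vertices $u,v$. The role of the rhombus is now played by the quadrilateral with all sides $\pi/2$. It has four branches, on which two opposite vertices are equal or antipodal.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By Lemma \ref{lem:bezout}, it suffices to find $2^m\beta(B)$ non-congruent good realizations with the same inner products, where $m=n-3$.

Call two edges of $B$ adjacent if they share a corner. List the non-root edges as $e_1,\ldots,e_m$, in weakly decreasing order of distance from $e_0$. Let $g_j$ be a corner between $e_j$ and an edge that is closer to $e_0$. A minor of $B$ has \emph{level} $k$ if it is obtained by deleting or contracting each of $e_1,\ldots,e_k$ in order, where each edge is neither a loop nor a bridge when it is removed. For $j>k$, the corner $g_j$ remains a corner of every such minor. We prove the following claim by descending induction on $k$.

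\begin{quote}
There exist $\delta_{k+1},\ldots,\delta_m>0$ with the following property. For every minor $B'$ of level $k$ with $\beta(B')>0$ and all signs $\sigma_j=\pm1$, the graph $G(B')$ has at least $2^{m-k}\beta(B')$ non-congruent good realizations with inner product $\sigma_j\delta_j$ on $g_j$ for $j>k$, and inner product $0$ on all other edges.
\end{quote}

For $k=m$, the graph $G(B')$ is a triangle, and an orthonormal basis is a good realization.

Assume the claim for $k$. Let $B'$ have level $k-1$ with $\beta(B')>0$, and fix the signs. The edge $e=e_k$ is neither a loop nor a bridge, so it has two distinct ends $u,w$ and two distinct faces $\phi,\psi$. The graph $G(B'/e)$ is obtained from $G(B')$ by identifying $u$ with $w$, and merging $u\phi$ with $w\phi$ and $u\psi$ with $w\psi$. The graph $G(B'-e)$ is obtained in the same way by identifying $\phi$ with $\psi$.

\head{Lifting a realization.}
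Suppose that $\beta(B'/e)>0$, and let $\epsilon=\pm1$. Apply the claim to $B'/e$, after multiplying $\sigma_j$ by $\epsilon$ whenever $g_j$ is incident to $w$. From each resulting realization, define a realization $p$ of $G(B')$ by placing $u$ at the merged vertex and setting $p_w=\epsilon p_u$. It has inner product $\sigma_j\delta_j$ on $g_j$ for $j>k$, and $0$ on all other edges.

The realization $p$ is regular. Indeed, $p_\phi$ and $p_\psi$ are perpendicular to $p_u$, and they are linearly independent. So by moving $u$ alone we can prescribe the rates of change on $u\phi$ and $u\psi$, while leaving those on $w\phi$ and $w\psi$ equal to zero. This reduces an arbitrary target $q$ to one with $q_{w\phi}=\epsilon q_{u\phi}$ and $q_{w\psi}=\epsilon q_{u\psi}$. Such a target is attained by lifting a motion of $G(B'/e)$.

\head{Deforming it.}
The corner $g_k$ is one of the edges $u\phi,u\psi,w\phi,w\psi$. By regularity, we may change its inner product from $0$ to $\sigma_k\delta$ for small $\delta>0$, keeping all the others fixed. Exactly one of these four inner products is now nonzero, so $p_u\neq\pm p_w$. The other conditions for being good persist by continuity.

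\head{Counting.}
The same construction applies to $B'-e$, with the roles of $\{u,w\}$ and $\{\phi,\psi\}$ exchanged. Before the deformation, each of our realizations satisfies exactly one of
\[
p_u=p_w,\qquad p_u=-p_w,\qquad p_\phi=p_\psi,\qquad p_\phi=-p_\psi.
\]
Together with the induction hypothesis, this shows that they are pairwise non-congruent. They remain so for small $\delta$, and their number is at least
\[
2\cdot2^{m-k}\big(\beta(B'/e)+\beta(B'-e)\big)=2^{m-k+1}\beta(B').
\]
There are finitely many minors, signs, and realizations involved, so one value $\delta_k$ works for all of them.
\end{proof}

\section{Graphs with many real realizations}

For $m\geq2$, draw $m$ concentric pentagons and join consecutive ones by five edges, so that the faces between them are quadrilaterals. Add a fixed diagonal inside the innermost pentagon, and one of the five diagonals outside the outermost pentagon. By Lemma \ref{lem:laman}, this gives five quadrangulated Laman graphs $G_m^1,\ldots,G_m^5$ on $5m$ vertices.

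\begin{proposition}\label{prop:pentagons}
We have
\[
\sum_{i=1}^5 r(G_m^i)=\begin{pmatrix}2&1\end{pmatrix}\begin{pmatrix}64&40\\80&64\end{pmatrix}^{m-1}\begin{pmatrix}4\\8\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:plane} and Proposition \ref{prop:trees}, we need to compute $\theta$ for the dual graphs. Each of them consists of an inner lid, $m-1$ rings, and an outer lid, with five radial edges between consecutive pieces. A ring is a $5$-cycle of vertices of degree $4$. A lid has one vertex of degree $3$ and one of degree $4$. Let $a$ lie in the inner lid.

We choose the transitions from the inside out. If a partial choice extends to a term of $\theta$, then three of its five outgoing radial edges are joined to $a$. The other two are joined to each other, and we call this pair the \emph{arc}. A pair of radial edges is \emph{short} if they are cyclically adjacent, and \emph{long} otherwise. We record the total weights of the partial choices with a short arc and with a long arc in a row vector. The inner lid gives $(2,1)$.

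Suppose that the next piece joins a pair $\gamma$ of its incoming radial edges to each other. If $\gamma$ is the arc, a closed trail appears and the weight is multiplied by $-2$. If $\gamma$ meets the arc in one edge, the weight is unchanged. If they are disjoint, a trail returns to $a$ and the term is discarded. Summing these factors over the five short and the five long pairs $\gamma$ gives
\[
N=\begin{pmatrix}0&4\\4&0\end{pmatrix},
\]
with rows indexed by the type of the arc and columns by the type of $\gamma$.

A vertex of a ring has three transitions. The transition $\mathsf X$ joins left to right and inner to outer. The transition $\mathsf A$ joins left to inner and right to outer, and $\mathsf B$ joins left to outer and right to inner. Read the cyclic word of $\mathsf A$s and $\mathsf B$s around the ring, ignoring the $\mathsf X$s. Each occurrence of $\mathsf{BA}$ joins two inner radial edges, and each occurrence of $\mathsf{AB}$ joins two outer ones. There are four cases.

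\smallskip
(i) The word is empty. The ring is a closed trail and the arc is unchanged. This contributes $-2I$.

\smallskip
(ii) Only one letter occurs, on a nonempty set $S$ of positions. The radial edges in $S$ are shifted cyclically by one step within $S$. A given short arc stays short for $5,6,4,3,1$ of the sets of size $1,2,3,4,5$, respectively. That is $19$ of the $31$ sets. Each shift permutes the ten pairs, so by rotational symmetry a given long arc also stays long for $19$ sets. The two letters are mirror images, and together they contribute
\[
2\begin{pmatrix}19&12\\12&19\end{pmatrix}.
\]

(iii) The word has one $\mathsf{BA}$ and one $\mathsf{AB}$. The outer pair becomes the new arc. Fix the positions of $\mathsf{BA}$, and suppose that its two letters are $g$ steps apart, while those of $\mathsf{AB}$ are $k$ steps apart. The stretches of $\mathsf A$s and of $\mathsf B$s then have lengths $i,j\geq0$ with $i+j=5-g-k$. Each position strictly inside a stretch may be changed to $\mathsf X$, so a stretch of length $0,1,2,3$ can be filled in $1,1,2,4$ ways. Hence the number of choices is $1,2,5,12$ when $5-g-k=0,1,2,3$. A short pair corresponds to the steps $1$ and $4$, and a long pair to $2$ and $3$. For a fixed inner pair, the numbers of choices by type are therefore
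\[
C=\begin{pmatrix}12+1+1&5+2\\5+2&2+1+1\end{pmatrix}=\begin{pmatrix}14&7\\7&4\end{pmatrix}.
\]
This case contributes $NC$.

\smallskip
(iv) The word has two occurrences of $\mathsf{AB}$. At most one outgoing edge is joined to $a$, so there is no contribution.

\smallskip
Adding these, each ring multiplies our row vector by
\[
-2I+2\begin{pmatrix}19&12\\12&19\end{pmatrix}+\begin{pmatrix}28&16\\56&28\end{pmatrix}=\begin{pmatrix}64&40\\80&64\end{pmatrix}.
\]
Finally, two transitions of the outer lid join a short pair and one joins a long pair. Summing over its five rotations gives the column vector $N\binom21=\binom48$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
The matrix in Proposition \ref{prop:pentagons} is positive, and its largest eigenvalue is $64+40\sqrt2>120.56>2.607^5$. This proves the first bound when $5$ divides $n$. For other $n$, repeatedly add a vertex joined to both ends of an existing edge, with lengths forming a nondegenerate triangle. This doubles the number of real realizations.

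Felsner and Zickfeld \cite{FZ} showed, using the square ice model, that for all large $n$ some plane quadrangulation on $n$ vertices has at least $1.53^n$ $2$-orientations. By Theorem \ref{thm:sphere}, we get $R^\circ(n)\geq2^{n-3}\cdot1.53^n=\Omega(3.06^n)$.

For the last bound, take this graph and add a vertex adjacent to all the others. Place the new vertex at the origin. Our realizations on $S^2$ become non-congruent realizations in $\R^3$ with equal edge lengths. They are regular: radial velocities adjust the new edges, and tangential velocities then adjust the old ones. The new graph has $3(n+1)-6$ edges, so it is minimally rigid in $\R^3$. Therefore $R_3(n+1)\geq2^{n-3}\cdot1.53^n$.
\end{proof}

\section{Future directions}

\begin{enumerate}
\item Determine the growth rates of $R_2(n)$, $R^\circ(n)$, and $R_3(n)$.
\item Replace the pentagons in Proposition \ref{prop:pentagons} by larger odd polygons. The weights in $\theta$ lie on the integrable line of the intersecting loop model of \cite{MNR}, at loop weight $-2$. A formal calculation with its inversion relation suggests the limiting base $\Gamma(1/4)^4/(2\pi^3)\approx2.786$. We have not proved this.
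\item Decide whether $r^\circ(G)=c^\circ(G)$ for every planar Laman graph $G$.
\item Proposition \ref{prop:lower} does not use planarity, which is only needed to interpret flows as realizations. Find an analogous construction for Laman graphs without short cycles.
\end{enumerate}

\end{document}
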